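# Infinite-state games with unboundedly many recursive threads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Games on counter systems become decidable under energy semantics, where an illegal decrement is possible but loses the game for one fixed player. Sağlam and Zetzsche extended this semantics to other storage mechanisms, under the name viability games, and classified all graph monoids. In their classification, using a stack together with a non-negative counter makes the games undecidable.

We show that recursion and counting can be combined in the standard model of concurrent recursive programs. Threads share a finite state and create unboundedly many new threads, and each thread is scheduled at most $K$ times. Our main result translates every parity game on such a network into a game on a single thread with the same winner. The translation is computable and does not depend on the storage used by the threads.

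Hence these games are decidable for recursive and for higher-order recursive threads. Viability games are decidable for every thread storage in the decidable part of the classification. We also obtain a decidable distributed synthesis problem, in which each of unboundedly many recursive threads is controlled using only its own history.

## 1 Introduction

Synthesis from temporal specifications amounts to solving a game on the configurations of a system. For software, there are two basic reasons why this arena is infinite: procedures call each other recursively, and programs create threads. Each has its own theory of games, but the two theories do not combine easily.

**Recursion and counters.** Recursion is modelled by a stack. Parity games are decidable on pushdown systems [27] and on their higher-order and collapsible extensions [13]. Thread creation is modelled by counters that record how many threads of each kind are waiting. Games on counters are undecidable in general [8, Ch. 13]. They become decidable under *energy semantics*, where one player loses whenever a counter would become negative, regardless of who made the move [2, 6, 7].

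**Viability games.** Sağlam and Zetzsche [23] asked how far beyond counters this semantics gives decidability. They answered the question for all storage mechanisms described by graph monoids. Essentially two kinds are decidable: counters, and stacks whose entries are group elements. A stack next to a single counter is undecidable [1, 23], although one-player reachability is now known to be decidable there [12]. So graph monoids offer no decidable game with both recursion and thread creation.

**Concurrent recursive programs.** In verification, such programs are handled by *context bounding* [21, 3, 4]. Every thread has its own stack and may create any number of threads, but it is scheduled at most $K$ times. The case $K=1$ is that of asynchronous programs [24, 9]. Neither the number of threads nor the total number of context switches is bounded. Thus the model contains both pushdown systems and vector addition systems.

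**Main results.** We show that energy semantics makes games on this model decidable, for all $\omega$-regular objectives. More precisely, we compute from a game on the network a game on one thread that has the same winner. The same output works for *every* thread storage. So games on networks are decidable exactly when games on a single thread are. Our model also lets a thread pass a copy of its whole memory to its children, up to depth $K$.

**Local controllers.** Independence of the storage has a second use. Suppose each thread is steered by a controller that sees only the history of that thread, while the scheduler and all inputs are adversarial. Distributed synthesis is undecidable in general, already for finitely many finite-state processes [20, 10]. We show that it is decidable for context-bounded networks of recursive threads, including higher-order ones.

**What remains open.** The translation is linear in the size of the thread code. Its dependence on $K$ and on the interface between threads is computable, but we have no primitive recursive bound for it. Unlike [23], we therefore do not determine the exact complexity.

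**Related work.** One-player analyses of this model replace a thread by the Parikh image or the downward closure of its language [24, 9, 3, 4]. Majumdar, Thinniyam and Zetzsche [15] prove transfer theorems for one-player asynchronous programs over arbitrary language classes. These abstractions forget which player made a choice, so they do not apply to games. Reductions from context-bounded to sequential programs, again for one player, were introduced by Lal and Reps [14].

Games with several stacks were solved by Seth [25] and by Meyer and van der Wall [17]. They fix the number of stacks and bound the number of contexts or phases in the whole play. Bollig, Lehaut and Sznajder [5] allow unboundedly many pushdown processes, but bound the number of rounds in the whole play. To our knowledge, decidability of games was not known for a per-thread bound, even for $K=1$.

Our proof uses several known ideas. Letting one player make a claim that the other may challenge is due to Walukiewicz [27], and nested claims appear in [25, 17]. Comparing lower and upper approximations until they agree follows Valk and Jantzen [26]. Summarizing a local controller by the behaviours it allows appears in [11].

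**Outline.** Section 2 describes the model informally. Sections 3 and 4 contain the definitions, Section 5 states the results, and Section 6 gives an overview of the proof. Sections 7–9 construct the translation. Section 10 treats local controllers, and Section 11 shows that three natural extensions are undecidable.

## 2 The model

**Threads and the bag.** A network has a finite shared control, at most one active thread, and a bag of pending threads. Each pending thread has a label from a finite set, a memory such as a stack, and a budget.

The active thread can work on its memory and *spawn* fresh threads with budget $K$. It can *fork* copies of itself, and it can *exit*. When no thread is active, a pending thread can be *resumed*, which costs one unit of its budget. A context switch is a fork followed by an exit.

**The players.** Two players, $\exists$ (she) and $\forall$ (he), share the control states. Both make choices inside threads, and both may request that a thread with a given label be resumed. It is always $\exists$ who selects this thread, and she loses if there is none. This is energy semantics, with threads as the resource.

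**Example: a promise about the future.** Let $K=2$, and let the following three steps repeat.

1. A fresh thread is started. Player $\exists$ pushes any finite number $j$ of symbols, and the thread is switched out.
2. The thread is resumed and empties its stack. For each symbol, $\forall$ decides whether a thread labelled $b$ or one labelled $c$ is spawned.
3. Player $\exists$ chooses $b$ or $c$ and must run five threads with that label.

She wins by always taking $j=9$. What matters about the suspended stack is a finite promise: *when resumed, this thread will create five $b$'s or five $c$'s*. Our proof shows that such promises always suffice, and that their size can be bounded without looking at the threads.

## 3 Preliminaries

**Storage types.** A *storage type* over a finite set $I$ of instructions is a tuple $\mathbb S=(M,m_0,(\to_\iota)_{\iota\in I})$. Here $M$ is a countable set of *memories*, $m_0\in M$, and each $\to_\iota$ is a binary relation on $M$. An additional instruction $\mathsf{skip}$ leaves the memory unchanged. We call $\mathbb S$ *deterministic* if every $\to_\iota$ is a partial function.

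Stacks and collapsible stacks of any order are storage types. So is every graph monoid of [23]: the memories are its right-invertible elements, and the instructions multiply by generators.

**Games.** A *control graph* over $I$ has finitely many states, each owned by $\exists$ or $\forall$, and an initial state $q_0$. It has finitely many edges $(q,\iota,p,q')$, with $\iota\in I\cup\{\mathsf{skip}\}$ and *priority* $p\in\mathbb N$.

The game on $\mathbb S$ starts in $(q_0,m_0)$. In a configuration $(q,m)$, the owner of $q$ picks an edge $(q,\iota,p,q')$, and loses if there is none. Then $\exists$ picks $m'$ with $m\to_\iota m'$, and loses if there is none. The play continues in $(q',m')$. An infinite play is won by $\exists$ if the largest priority seen infinitely often is even.

If all priorities are $0$, we speak of a *viability game*. For graph monoids these are the games of [23], where dead ends are shown to be inessential.

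**Energy parity games.** These are the games where $M=\mathbb N^d$, $m_0=\mathbf 0$, and instructions add integer vectors. A strategy is *finite-memory* if it is computed by a finite automaton that reads the edges of the play.

**Theorem 3.1** ([2, 6, 7]). *The winner of an energy parity game is decidable. If $\exists$ wins, then she has a finite-memory winning strategy, and one can be computed.*

We recall the argument of [6] for the second statement, since we use it with a fixed initial credit. Unfold a winning strategy into a tree. By Dickson's lemma, every infinite branch has a node and a later node such that their states are equal, the later counters are at least as large, and the largest priority between them is even. Cut each branch at the first node that closes such a pair. By König's lemma, the resulting tree is finite.

Let the strategy jump from each cut node back to its partner. The actual counters then dominate those in the tree. The edges used infinitely often form a union of the cycles closed by the jumps, so their largest priority is even. Such a tree can be found by exhaustive search.

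**Quasi-orders.** A quasi-order $Z$ is a *well-quasi-order* (wqo) if every subset $Y\subseteq Z$ has a finite *basis*: a finite subset of $Y$ such that each element of $Y$ is above one of its members.

For finite multisets over $Z$, write $W\le W'$ if there is an injection from $W$ to $W'$ that maps each element to a larger or equal one. For finite subsets of $Z$ we use two orders:

- $Y\le_\exists Y'$ if every element of $Y$ is below some element of $Y'$;
- $Y\le_\forall Y'$ if every element of $Y'$ is above some element of $Y$.

The order $\le_\forall$ does not preserve wqos. We therefore use *better-quasi-orders* (bqos), through the following facts only.

**Theorem 3.2** ([18, 16]). *Every bqo is a wqo. Finite sets ordered by equality are bqos. The class of bqos is closed under finite products, finite disjoint unions, finite multisets, and finite subsets ordered by $\le_\exists$ or by $\le_\forall$.*

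## 4 Network games

**The network storage.** Fix a storage type $\mathbb S$ over $I$, a finite set $A$ of *labels*, and $K\ge1$. A memory of $\mathsf{Net}_K(\mathbb S)$ consists of at most one *active thread* $(k,m)$ and a finite multiset of *pending threads* $(a,k,m)$. Here $a\in A$, $m\in M$, and $k\in[0,K]$ is the *budget*. Initially there are no threads. The instructions are as follows.

- An instruction $\iota\in I$ is applied to the memory of the active thread.
- $\mathsf{spawn}_a$ adds the pending thread $(a,K,m_0)$.
- $\mathsf{fork}_a$ adds the pending thread $(a,k,m)$, where $(k,m)$ is the active thread.
- $\mathsf{exit}$ deletes the active thread.
- $\mathsf{resume}_a$ requires that no thread is active. It removes some pending thread $(a,k,m)$ with $k\ge1$ and makes $(k-1,m)$ active.

Instructions that refer to the active thread are invalid when there is none.

**Network graphs.** A *network graph* is a control graph over these instructions whose states are *idle* or *busy*, with an idle initial state. From an idle state, $\mathsf{skip}$ and $\mathsf{spawn}$ edges lead to idle states, $\mathsf{resume}$ edges lead to busy states, and there are no other edges. From a busy state, $\mathsf{exit}$ edges lead to idle states, and all other edges lead to busy states and are not $\mathsf{resume}$ edges.

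Every control graph can be brought into this form. Record in one bit whether a thread is active, and replace each edge that is invalid for this bit by a $\mathsf{skip}$ edge to a dead end of $\exists$.

The targets of $\mathsf{resume}$ edges are the *entry states*. The *interface size* $\kappa$ is the sum of $K$, $|A|$, the number of idle states, the number of entry states, and the largest priority. It does not count the remaining busy states, which hold the code of the threads.

**The control problem.** Let $\mathbb S$ be deterministic, and let $C\subseteq I$ be a non-empty set of *choice instructions* that leave the memory unchanged. A *history* is a word over $I$ that can be executed from $m_0$. The histories form a tree $T_{\mathbb S}$, with one successor relation per instruction.

Each thread has a history. It is empty for a spawned thread, it is inherited on a fork, and it grows by each instruction from $I$ that the thread executes. A *local controller* is a map $f\colon T_{\mathbb S}\to C$. A play *obeys* $f$ if, whenever a thread with history $h$ executes some $c\in C$, we have $c=f(h)$.

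> **Given:** $K$ and a network graph in which $\exists$ owns all states.
>
> **Question:** Is there a local controller $f$ such that no infinite play obeying $f$ satisfies the parity condition?

Here $\exists$ stands for the scheduler and the environment, and the parity condition describes the bad runs. A thread can be shown an input, its label, or part of the shared state, by making it execute an instruction from $I\setminus C$ that leaves its memory unchanged. The rest of the control state is hidden from it.

## 5 Main results

**Main Theorem 5.1.** *Given a network graph $\mathcal G$ and $K\ge1$, one can compute a control graph $\mathcal G'$ over $I$ such that, for every storage type $\mathbb S$ over $I$,*
$$\exists\text{ wins }\mathcal G\text{ on }\mathsf{Net}_K(\mathbb S)\iff\exists\text{ wins }\mathcal G'\text{ on }\mathbb S .$$
*Every priority of $\mathcal G'$ is $0$ or occurs on an edge leaving a busy state of $\mathcal G$. For some computable function $g$, the graph $\mathcal G'$ has size at most $g(\kappa)\cdot|\mathcal G|$ and is computed in time $g(\kappa)\cdot|\mathcal G|^{O(1)}$.*

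Conversely, a game on $\mathbb S$ is a network game with a single thread. So the two problems reduce to each other, both for parity games and for viability games. Known results about single threads now give the following.

**Corollary 5.2.**

1. *Parity games are decidable on networks of pushdown threads and of collapsible pushdown threads. For fixed order $r$ and bounded $\kappa$, they can be solved in $r$-fold exponential time.*
2. *Parity games are decidable on networks of threads that have their own energy counters.*
3. *Let $\mathcal H$ be a class of graphs closed under induced subgraphs. Viability games on networks of threads over graph monoids from $\mathcal H$ are decidable if and only if, in the notation of [23],*
$$\mathcal H\subseteq \mathsf{PD}(\mathsf{Grp})\times\mathsf{Grp}\ \cup\ \mathsf{VASS}\times\mathsf{Grp}.$$
4. *These decidability statements remain true for networks nested to any finite depth, where threads run networks of their own.*

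*Proof.* Parity games on collapsible pushdown systems of order $r$ are solvable in $r$-fold exponential time [27, 13]. This gives (1). Item (2) uses Theorem 3.1. The condition in (3) characterizes decidability for a single thread [23, Main Theorem 5.1]. For (4), apply Main Theorem 5.1 repeatedly. ∎

Our second main result concerns controllers with local information.

**Main Theorem 5.3.** *If the tree $T_{\mathbb S}$ has a decidable monadic second-order theory, then the control problem for networks over $\mathbb S$ is decidable. In particular, it is decidable for pushdown and collapsible pushdown threads.*

**Discussion: Who schedules.** Suppose all $\mathsf{resume}$ edges leave states of $\exists$. Then she is an ordinary scheduler, who gains nothing by requesting a missing thread. Parity games are determined and parity conditions are closed under complement. So Corollary 5.2 covers both the synthesis of a scheduler and the synthesis of a program against an adversarial scheduler.

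For stacks, the classical semantics is included as well. Before $\forall$ moves, $\exists$ can be made to reveal the top symbol by a test, so that he is offered only the enabled moves.

**Discussion: Unknown initial credit.** One may ask whether $\exists$ wins with *some* initial bag of fresh threads. To decide this, add an initial idle state of $\exists$, with $\mathsf{spawn}$ loops of priority $1$ and an edge to the old initial state. These loops leave an idle state, so their priority does not appear in $\mathcal G'$. Hence the question is decidable in all the decidable cases of Corollary 5.2.

**Discussion: The cost of the interface.** Multi-pushdown parity games with $k$ contexts are network games with one thread per stack. They are complete for $\max\{k-2,1\}$-fold exponential time [17]. So the problem in Corollary 5.2(1) is non-elementary, already for pushdown threads.

## 6 Proof overview and key ingredients

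**Contracts.** We describe a thread by a finite *contract*, which lists outcomes that $\exists\,$ can force when the thread is resumed. An outcome includes contracts for the forked threads. The budget bounds the depth of this nesting.

**Two energy games.** A contract $\theta$ for fresh threads defines an energy parity game $E(\theta)$, whose counters count pending threads by contract. If fresh threads satisfy $\theta$ and $\exists$ wins $E(\theta)$, then she wins the network game.

For the converse, we count threads only up to a threshold $n$ and treat $n$ as "arbitrarily many". This gives a more generous game $E_n(\theta)$. If she wins the network game, then she wins $E_n(\theta)$ for a suitable satisfied contract $\theta$. Both facts are shown in Section 7.

**Closing the gap.** Contracts are well-quasi-ordered, and energy parity games have finite-memory strategies. In Section 8, we deduce that for some $n$, generosity never changes the winner. Such an $n$ can be recognized by solving finitely many energy parity games, none of which mentions the storage. In particular, we never have to decide whether a thread can create unboundedly many threads.

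**Checking contracts.** This leaves finitely many contracts to try. In Section 9, we express their satisfaction as a game on one thread.

## 7 From threads to counters

Fix $\mathcal G$, $K$ and $\mathbb S$.

**Segments.** Let $q$ be an entry state and $m\in M$. In the *segment game* from $(q,m)$, the players move in $\mathcal G$ on $\mathbb S$ until an $\mathsf{exit}$ edge is taken. The $\mathsf{spawn}$ and $\mathsf{fork}$ edges leave the memory unchanged. A play without an exit is won or lost by the usual rules.

A play with an exit has a *result* $(p,r,B)$. Here $p$ is its largest priority and $r$ is the idle state it reaches. The multiset $B$ contains $(a,\mathsf{new})$ for each $\mathsf{spawn}_a$, and $(a,m')$ for each $\mathsf{fork}_a$ executed at a memory $m'$.

**Contracts.** We define the set $\Theta_k$ of *contracts of depth $k$* by induction. Let $\Theta_0=\{\emptyset\}$. Given $\Theta_k$:

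- an *item* is a pair $(a,\eta)$ with $a\in A$ and $\eta\in\Theta_k\cup\{\mathsf{new}\}$;
- an *outcome* is a triple $(p,r,W)$ of a priority of $\mathcal G$, an idle state, and a finite multiset of items;
- an *offer* is a finite set of outcomes;
- an element of $\Theta_{k+1}$ is a finite set of pairs $(q,X)$ of an entry state and an offer.

Contracts of different depths are regarded as distinct. The *subcontracts* of $\theta$ are $\theta$ itself and, recursively, the subcontracts of all contracts in its items.

**Satisfaction.** Every memory satisfies the contract of depth $0$. A result $(p,r,B)$ *meets* the outcome $(p,r,W)$ if there is an injection from $W$ to $B$ that maps each $(a,\mathsf{new})$ to $(a,\mathsf{new})$, and each other item $(a,\eta)$ to some $(a,m')$ with $m'\models\eta$.

For $\theta\in\Theta_{k+1}$, we write $m\models\theta$ if the following holds for every $(q,X)\in\theta$. In the segment game from $(q,m)$, player $\exists$ has a strategy such that each consistent play either has a result meeting some outcome in $X$, or has no exit and is won by her.

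**Ordering contracts.** Larger contracts promise more. The order is again defined by induction.

- Items are compared by their contracts. Their labels must be equal, and $\mathsf{new}$ is comparable only to itself.
- $(p,r,W)\le(p,r,W')$ if $W\le W'$ as multisets.
- Offers are ordered by $\le_\forall$.
- Contracts are ordered by $\le_\exists$, where $(q,X)\le(q,X')$ if $X\le_\forall X'$.

**Lemma 7.1.** *If $\eta\le\eta'$ and $m\models\eta'$, then $m\models\eta$.*

*Proof.* We use induction on the depth. Given $(q,X)\in\eta$, choose $(q,X')\in\eta'$ with $X\le_\forall X'$, and use the strategy for $(q,X')$. Suppose a result meets $x'\in X'$. There is $x\in X$ with $x\le x'$. Composing the two injections and applying the induction hypothesis shows that the result meets $x$. ∎

**Types.** Let $n\ge1$. A contract is *$n$-bounded* if every multiset in it, at any depth, has all multiplicities at most $n$. There are finitely many $n$-bounded contracts of each depth.

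The *type* $\tau_k(m)$, which depends on $n$, is the union of all $n$-bounded $\eta\in\Theta_k$ with $m\models\eta$. Satisfaction is defined pair by pair. Hence $\tau_k(m)$ is $n$-bounded, is satisfied by $m$, and is above every such $\eta$.

**The game $E(\theta)$.** For $\theta\in\Theta_K$, this energy parity game has a counter $(a,\eta)$ for each label $a$ and each subcontract $\eta$ of $\theta$. We call the units in these counters *tokens*.

The game contains the idle states of $\mathcal G$, with the same owners and the same initial state. It also contains the edges leaving these states, with priorities increased by $2$. A $\mathsf{skip}$ edge has no effect, and a $\mathsf{spawn}_a$ edge adds a token $(a,\theta)$. A $\mathsf{resume}_a$ edge with target $q$ is followed by three steps.

1. Player $\exists$ picks a subcontract $\eta$ and a pair $(q,X)\in\eta$, and removes a token $(a,\eta)$.
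2. Player $\forall$ picks an outcome $(p,r,W)\in X$.
3. The items of $W$ are added as tokens, with $(b,\mathsf{new})$ read as $(b,\theta)$. Priority $p+2$ is seen, and the play continues in $r$.

All other auxiliary edges have priority $0$. As always, a player without a move loses.

**The game $E_n(\theta)$.** For $n$-bounded $\theta$, this game differs only at the end of step 3. Before moving on to $r$, player $\exists$ visits a state with one loop for each item of multiplicity exactly $n$ in $W$. The loop has priority $1$ and adds one more token for that item.

She loses if she stays in this state forever. Finite stays do not affect the parity condition, since each is preceded by a priority of at least $2$.

**Lemma 7.2.** *If $m_0\models\theta$ and $\exists$ wins $E(\theta)$, then she wins $\mathcal G$ on $\mathsf{Net}_K(\mathbb S)$.*

*Proof.* Alongside the network play, she maintains a play of $E(\theta)$ that follows a winning strategy. At idle states, both plays are in the same state. Moreover, each token $(a,\eta)$ with $\eta\in\Theta_k$ is assigned its own pending thread $(a,k,m)$ with $m\models\eta$.

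Edges leaving idle states are copied from one play to the other. A $\mathsf{spawn}$ edge preserves the invariant because $m_0\models\theta$.

After a $\mathsf{resume}_a$ edge into $q$, her strategy in $E(\theta)$ picks $(q,X)\in\eta$ and removes a token $(a,\eta)$. The depth of $\eta$ is positive, so the assigned thread has positive budget. She resumes this thread and follows the segment strategy for $(q,X)$.

If the segment has no exit, she wins. Otherwise its result meets some $(p,r,W)\in X$, and she lets $\forall$ choose this outcome in $E(\theta)$. The injection from $W$ to the result assigns suitable new threads to the new tokens.

Suppose idle states are visited infinitely often. Between two consecutive visits, the largest priorities in the two plays differ by exactly $2$. So the network play is winning. ∎

**Lemma 7.3.** *Let $n\ge1$ and $\theta=\tau_K(m_0)$. If $\exists$ wins $\mathcal G$ on $\mathsf{Net}_K(\mathbb S)$, then she wins $E_n(\theta)$.*

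*Proof.* Let $\sigma$ be a winning strategy in the network game. While playing $E_n(\theta)$, she maintains a finite network play $\pi$ consistent with $\sigma$. At idle states, both plays are in the same state, and the tokens are exactly the pairs $(a,\tau_k(m))$ for the pending threads $(a,k,m)$ at the end of $\pi$. Edges leaving idle states are copied, and $\mathsf{skip}$ and $\mathsf{spawn}$ edges preserve this invariant.

After a $\mathsf{resume}_a$ edge into $q$, the strategy $\sigma$ selects a pending thread $(a,k,m)$ with $k\ge1$. Consider all continuations of $\pi$ that are consistent with $\sigma$ and end at the next exit. Turn the result $(p,r,B)$ of each into an outcome: replace every forked memory $m'$ by $\tau_{k-1}(m')$, and then truncate all multiplicities at $n$. Let $X$ be the set of these outcomes. It is finite.

Each of these results meets its outcome. Continuations without an exit are won by $\exists$, because $\sigma$ is winning. So $\sigma$, restricted to this segment, shows that $m$ satisfies the $n$-bounded contract $\{(q,X)\}$. Hence $(q,X)\in\tau_k(m)$.

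She picks this pair and removes the token $(a,\tau_k(m))$. If $X$ is empty, she wins. Otherwise $\forall$ picks an outcome, and she extends $\pi$ by a continuation that produced it. She then uses the loops to add the tokens lost by truncation. This takes finitely many steps and restores the invariant.

An infinite play of $E_n(\theta)$ thus yields an infinite network play consistent with $\sigma$. Their priorities correspond as in Lemma 7.2, so she wins. ∎

## 8 Bounding contracts

Let $\mathsf{Win}$ be the set of all $\theta\in\Theta_K$ such that $\exists$ wins $E(\theta)$. Nothing in this section depends on $\mathbb S$.

**Lemma 8.1.** *The set $\Theta_K$ is a wqo, and $\mathsf{Win}$ is upward closed.*

*Proof.* The order on $\Theta_{k+1}$ is built from $\Theta_k$ and finite sets by the operations of Theorem 3.2. By induction, every $\Theta_k$ is a bqo.

Let $\theta\le\theta'$ with $\theta\in\mathsf{Win}$. While playing $E(\theta')$, player $\exists$ maintains a play of $E(\theta)$ that follows a winning strategy. Each token $(a,\eta)$ of the latter play is assigned its own token $(a,\eta')$ of the former, with $\eta\le\eta'$. Edges leaving idle states are copied, and spawns preserve the invariant because $\theta\le\theta'$.

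When her strategy picks $(q,X)\in\eta$, she uses the assigned token $(a,\eta')$ and a pair $(q,X')\in\eta'$ with $X\le_\forall X'$. When $\forall$ picks $x'\in X'$, she continues the play of $E(\theta)$ with some $x\in X$ such that $x\le x'$. The injection witnessing $x\le x'$ restores the invariant. Both plays see the same priorities. ∎

For an $n$-bounded contract $\theta$ and $N\ge n$, let $\theta[N]$ be obtained by replacing every multiplicity equal to $n$ by $N$, at all depths. This replacement is injective on $n$-bounded contracts. Hence $E(\theta[N])$ is a copy of $E(\theta)$ in which the affected items are added $N$ times instead of $n$ times.

**Lemma 8.2.** *If $\exists$ wins $E_n(\theta)$, then $\theta[N]\in\mathsf{Win}$ for some $N\ge n$.*

*Proof.* By Theorem 3.1, she has a winning strategy with finitely many memory states, say $s$. It never takes more than $s$ loops of priority $1$ in a row. Otherwise a memory state would repeat while only she is moving, and she would loop forever and lose.

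For $N=n+s$, the game $E(\theta[N])$ therefore supplies at least as many tokens as this strategy ever takes. She follows the strategy and ignores the surplus. ∎

Call $n\ge1$ *adequate* if, for every $n$-bounded $\theta\in\Theta_K$ such that $\exists$ wins $E_n(\theta)$, she also wins $E(\theta)$.

**Proposition 8.3.** *An adequate $n$ exists and can be computed.*

*Proof.* Adequacy of a given $n$ involves finitely many energy parity games, so it is decidable by Theorem 3.1. It remains to show existence.

By Lemma 8.1, $\mathsf{Win}$ has a finite basis. Choose $n\ge1$ such that every multiset occurring in a basis element, at any depth, has at most $n$ elements *in total*.

*Claim.* Let $\beta$ be a contract all of whose multisets have at most $n$ elements. Let $\theta$ be an $n$-bounded contract of the same depth, and let $N\ge n$. If $\beta\le\theta[N]$, then $\beta\le\theta$.

We prove the claim by induction on the depth. The pairs and outcomes of $\theta[N]$ correspond one-to-one to those of $\theta$, so it suffices to treat multisets. Let $W$ be a multiset of $\beta$, let $W'$ be one of $\theta$, and consider an injection witnessing $W\le W'[N]$.

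This injection uses at most $n$ copies of any item, because $|W|\le n$. Each item of $W'$ either keeps its multiplicity in $W'[N]$ or has multiplicity $n$ in $W'$. So the injection can be taken to map into $W'$. By the induction hypothesis, each comparison $\eta\le\eta'[N]$ that it uses gives $\eta\le\eta'$. Hence $W\le W'$, which proves the claim.

Now suppose $\exists$ wins $E_n(\theta)$. By Lemma 8.2, some $\theta[N]$ lies in $\mathsf{Win}$, so it is above a basis element $\beta$. The claim gives $\beta\le\theta$. Since $\mathsf{Win}$ is upward closed, $\theta\in\mathsf{Win}$. ∎

From now on, fix an adequate $n$. Let $\mathcal W$ be the finite, computable set of $n$-bounded contracts in $\mathsf{Win}$.

**Corollary 8.4.** *For every storage type $\mathbb S$, player $\exists$ wins $\mathcal G$ on $\mathsf{Net}_K(\mathbb S)$ if and only if $m_0\models\theta$ for some $\theta\in\mathcal W$.*

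*Proof.* The "if" direction is Lemma 7.2. For the converse, take $\theta=\tau_K(m_0)$. By Lemma 7.3 she wins $E_n(\theta)$, and by adequacy $\theta\in\mathcal W$. ∎

## 9 From contracts to a single thread

**Lemma 9.1.** *One can construct a control graph over $I$ with a state $[\eta]$ for each $n$-bounded contract $\eta$ of depth at most $K$, such that for every $\mathbb S$ and every memory $m$, player $\exists$ wins from $([\eta],m)$ if and only if $m\models\eta$.*

*Proof.* Let $L$ be the largest size of a multiset in any of these contracts.

*Construction.* The state $[\eta]$ belongs to $\forall$, who picks a pair $(q,X)\in\eta$. If $\eta$ is empty, he loses. Otherwise, let $k+1$ be the depth of $\eta$. The players now simulate the segment game from $q$.

The finite control additionally stores $k$, the offer $X$, the largest priority $p$ seen so far, and a multiset $D$ of items. Initially $D$ is empty, and its multiplicities are always truncated at $L$. Owners and priorities are those of $\mathcal G$, and auxiliary edges have priority $0$. Edges with an instruction in $I\cup\{\mathsf{skip}\}$ are copied. The other edges become $\mathsf{skip}$ edges with the following effects.

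- A $\mathsf{spawn}_a$ edge adds $(a,\mathsf{new})$ to $D$.
- After a $\mathsf{fork}_a$ edge, $\exists$ names an $n$-bounded $\zeta\in\Theta_k$. Then $\forall$ either *challenges* by moving to $[\zeta]$, or lets the simulation continue with $(a,\zeta)$ added to $D$.
- An $\mathsf{exit}$ edge into $r$ ends the game, after $p$ has been updated. Player $\exists$ wins if and only if some $(p,r,W)\in X$ satisfies $W\le D$.

Truncation does not affect the last test, since $|W|\le L$. We prove correctness by induction on the depth. Depth $0$ is immediate.

*Satisfaction implies winning.* Suppose $m\models\eta$. She follows the segment strategy for $(q,X)$ and names $\tau_k(m')$ at each fork at a memory $m'$. By induction, she wins every challenge. She also wins the unchallenged plays without an exit.

At an exit, the result meets some $(p,r,W)\in X$. If an item $(a,\eta')$ of $W$ is mapped to a fork at $m'$, then $m'\models\eta'$. Since $\eta'$ is $n$-bounded, we have $\eta'\le\tau_k(m')$. Hence $W\le D$.

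*Winning implies satisfaction.* Suppose she wins from $([\eta],m)$, and let $(q,X)\in\eta$. Her strategy, played against an opponent who never challenges, is a strategy in the segment game from $(q,m)$. It wins all plays without an exit.

Every contract she names is satisfied by the memory at that fork. This follows by induction, since $\forall$ could have challenged it. At an exit, we have $W\le D$ for some $(p,r,W)\in X$. By Lemma 7.1, the result meets this outcome. ∎

**Proof of Main Theorem 5.1.** Let $\mathcal G'$ be the graph of Lemma 9.1, together with a new initial state of $\exists$. This state has a $\mathsf{skip}$ edge of priority $0$ to $[\theta]$ for each $\theta\in\mathcal W$. Correctness follows from Corollary 8.4 and Lemma 9.1. The statement about priorities holds by construction.

The games $E(\theta)$ and $E_n(\theta)$ depend only on $K$, the labels, the priorities, the idle and entry states, and the edges leaving idle states. Up to renaming, there are finitely many such interfaces of size $\kappa$. So $n$, $L$, the number of contracts, and the time needed to compute $\mathcal W$ are all bounded by a computable function of $\kappa$. The same bound applies to the number of copies in $\mathcal G'$ of each state and edge of $\mathcal G$. ∎

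The proof also shows that a winning scheduler needs only a bounded pool of threads.

**Corollary 9.2.** *One can compute from $\kappa$ a number $N$ with the following property. For every $\mathbb S$, if $\exists$ wins $\mathcal G$ on $\mathsf{Net}_K(\mathbb S)$, then she can win while discarding all but $N$ pending threads at every idle state.*

*Proof.* For each $\theta\in\mathcal W$, compute a finite-memory winning strategy for $E(\theta)$. Let $\ell$ bound the number of vertices in its product with the control graph of $E(\theta)$.

No reachable cycle of this product decreases a counter, since the cycle could be repeated. Each edge removes at most one token. Hence no reachable path decreases a counter by more than $\ell$, and the strategy still wins when all counters are truncated at $\ell$.

The strategy of Lemma 7.2 uses only threads that are assigned to tokens. So $\ell$ times the number of counters suffices. Take the maximum over all $\theta\in\mathcal W$ and all interfaces of size $\kappa$. ∎

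## 10 Local controllers

We now use the fact that $\mathcal G'$ does not depend on the storage. This allows us to make an unknown controller part of the storage.

**Proof of Main Theorem 5.3.** For a local controller $f$, define a storage type $\mathbb S_f$ over $I$ as follows. Its memories are the histories, and its initial memory is the empty history. We let $h\to_\iota h\iota$ if $h\iota$ is a history and either $\iota\notin C$ or $\iota=f(h)$.

The infinite plays of $\mathcal G$ on $\mathsf{Net}_K(\mathbb S_f)$ are exactly the infinite plays on $\mathsf{Net}_K(\mathbb S)$ that obey $f$, with each memory replaced by the thread's history. Since $\exists$ owns all states, $f$ solves the control problem if and only if she does not win $\mathcal G$ on $\mathsf{Net}_K(\mathbb S_f)$.

Compute $\mathcal G'$ by Main Theorem 5.1. The same graph serves for all $f$. Thus $f$ is a solution if and only if $\exists$ does not win $\mathcal G'$ on $\mathbb S_f$.

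Represent $f$ by the sets $F_c=f^{-1}(c)$ for $c\in C$. The game $\mathcal G'$ on $\mathbb S_f$ is a parity game with finitely many priorities. Its arena consists of finitely many copies of $T_{\mathbb S}$, and its moves are first-order definable from the successor relations and the sets $F_c$.

Winning regions of parity games with a fixed number of priorities are definable in monadic second-order logic [28]. Using one set variable for each copy, we can therefore compute a formula $\varphi((F_c)_{c\in C})$ over $T_{\mathbb S}$ which states that $\exists$ wins. A solution exists if and only if $T_{\mathbb S}$ satisfies
$$\exists (F_c)_{c\in C}\colon\ (F_c)_{c\in C}\text{ partitions the nodes}\ \wedge\ \neg\varphi((F_c)_{c\in C}).$$
This is decidable by assumption.

For stacks and collapsible stacks, $T_{\mathbb S}$ is a tree generated by a collapsible pushdown automaton. Such trees have decidable monadic second-order theories [19, 13]. ∎

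## 11 Undecidability results

The model bounds the number of contexts per thread, makes one player responsible for resuming threads, and imposes no fairness. None of these restrictions can be dropped. The first two statements below are known [22, 8], and we include the short arguments.

**Theorem 11.1.** *The winner is undecidable in each of the following variants.*

1. *Threads have stacks, and budgets are infinite.*
2. *A $\mathsf{resume}_a$ edge is unavailable to $\forall$ when no thread with label $a$ is pending.*
3. *Player $\exists$ must also ensure that every pending thread is eventually resumed.*

*In (2) and (3), it suffices to take $K=1$ and threads without memory.*

*Proof.* For (1), two threads with distinct labels hold the two halves of the tape of a deterministic Turing machine. Let $\exists$ own all states, let all priorities be $0$, and make the halting state a dead end. She wins if and only if the machine runs forever.

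For (2) and (3), we simulate a deterministic two-counter machine. Counter $i\in\{1,2\}$ is the number of pending threads with label $i$. An increment is $\mathsf{spawn}_i$, and a decrement is $\mathsf{resume}_i$ followed by $\mathsf{exit}$. At a test of counter $i$, player $\exists$ either decrements it or claims that it is zero. After such a claim, $\forall$ may let the simulation continue or challenge the claim.

In (2), a challenge is a $\mathsf{resume}_i$ edge to a dead end of $\exists$. It is available exactly when the claim is false. All priorities are $0$, and the halting state is a dead end of $\exists$. She wins if and only if the machine runs forever.

In (3), the simulation has priority $1$ and all other edges have priority $0$. A challenge leads to a state of $\exists$ where she can loop or run threads with label $3-i$, but nothing else. From there, she can meet the fairness requirement exactly when her claim was true. In the halting state, she can loop or run threads with either label. She wins if and only if the machine halts. ∎
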